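\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\renewcommand{\phi}{\varphi}
\newcommand\eset{\varnothing}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}

\newcommand\Latb{\operatorname{Lat}^{\mathrm b}}
\newcommand\cA{\mathcal{A}}
\newcommand\cF{\mathcal{F}}
\newcommand\bbR{\mathbb{R}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\chiZ{\chi^{\bbZ}}

\begin{document}

\begin{center}
\large
\textsc{A Short Proof of the Lattice Point Formula\\
for Affinographic Hyperplane Arrangements}
\normalsize
\vskip15pt
Claude. Autonomous unpublished manuscript
\vskip15pt
\end{center}

{\small
\noindent{\sc Abstract.}
Forge and Zaslavsky counted the integral points of $[1,m]^n$ that avoid
finitely many hyperplanes $x_j=x_i+g$ with $g\in\bbZ$.  Their answer is a sum
of products of linear factors, weighted by a M\"obius function, in which each
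term enters at its own threshold and has a sign fixed by its degree.  We prove
both the formula and the rule of signs directly from the definitions.  The
terms come from sliding a rigid pattern of colors along an interval, and the
signs from multiplying out a product one factor at a time.  The proof needs no
root vertex, switching, contraction, or theory of geometric lattices.  It
applies as well when each coordinate has its own bounds.
\par}
\medskip

\noindent\emph{Mathematics Subject Classifications (2020)}:
\emph{Primary} 05C22, 52C35; \emph{Secondary} 05C15.
\medskip

\noindent\emph{Key words and phrases}:
Integral gain graph, integral chromatic function, affinographic hyperplane
arrangement, M\"obius function, forest expansion, interval coloring
\vskip20pt

\section{Lattice points and affinographic hyperplanes}\label{intro}

In the plane, the Shi arrangement consists of the lines $x_2=x_1$ and
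$x_2=x_1+1$.  Of the $m^2$ integral points in the square $[1,m]^2$, where
$m\geq0$, the first line removes $m$ and the second removes $\max(m-1,0)$.
Thus the number that remain is a sum of polynomial terms, one of which is
absent until $m$ reaches a threshold.

Forge and Zaslavsky \cite{SOA} proved that this is typical of every
\emph{integral affinographic arrangement}, that is, every finite set of
hyperplanes $x_j=x_i+g$ in $\bbR^n$ with $i\neq j$ and $g\in\bbZ$.  They
regarded each hyperplane as an edge labelled $g$ and each lattice point off the
hyperplanes as a proper coloration of the resulting \emph{gain graph}.  Their
main theorem gives the terms of the counting function exactly, with their
thresholds, coefficients, and signs.

The original proof adjoins to the graph a root vertex with infinitely many
edges and singles out a canonical way to switch the labels.  After M\"obius
inversion, each term is evaluated by a bijection with colorations of a
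contracted rooted graph.  The signs come from the geometric-lattice structure
of the closed, balanced edge sets together with Rota's sign theorem
\cite{FCT}.  Chaiken, Hanusa, and Zaslavsky \cite[Section 5]{QRS} recovered the
shape of the answer, though not the M\"obius coefficients, by deletion and
contraction of weighted gain graphs.  Forge and Zaslavsky \cite{HPT} extended
the formula to rectangular boxes, again in the setting of switching and
contraction.  One could also start from the general M\"obius formula of Beck
and Zaslavsky \cite[Theorem 3.1]{IOP} for lattice points in a convex set; it
would remain to translate flats into edge sets, to count the points on each
flat, and to invoke Rota's theorem.

Our idea is to leave the graph alone.  Requiring the equations of a connected,
balanced edge set to hold makes the colors of its vertices into a rigid
pattern, and a pattern whose ends are $h$ apart fits into $\{1,\ldots,m\}$ in
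$\max(m-h,0)$ ways.  With one interchange of summations, that proves the
formula.  For the signs we expand a product with one factor for each edge.
Every term is recorded by a forest, and a new factor either splits the term,
annihilates it, or leaves it unchanged.  These two observations replace all the
apparatus just described, and no outside result is used.

The ingredients have classical sources.  The interchange of summations is the
bare core of the inversion argument in \cite{FCT,SOA,IOP}, and our count of
patterns is what the contraction bijection of \cite{SOA} ultimately computes.
Calculating with indicator functions goes back to Whitney \cite{Logical}; it is
familiar from the M\"obius algebra \cite{Greene} and from the valuation method
of Ehrenborg and Readdy \cite{ER}.  The forests that survive our expansion are
those of Whitney's broken-circuit theorem, whose gain-graph form is sketched by
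deletion and contraction at the end of \cite[Section 3]{SOA}; Dohmen
\cite{Dohmen} proves the ordinary form by that method.  Our contribution is the
short, self-contained route through these ideas, not a new formula.

The proof is in Section \ref{coloring}.  Section \ref{geom} translates the
result into geometry, and Section \ref{interval} obtains the rooted and
rectangular versions.

\section{Background}\label{background}

\subsection{Basic definitions}

For $m\in\bbZ$ let $[m]:=\{k\in\bbZ: 1\leq k\leq m\}$, and for real $r$ let
$r^+:=\max(r,0)$.

Our graphs are finite, with vertex set $V=\{v_1,\ldots,v_n\}$ and edge set $E$;
loops and parallel edges are allowed.  A path may have length $0$.  A
\emph{circle} is the edge set of a simple closed walk, such as a loop, and a
\emph{forest} is an edge set that contains no circle.  For $S\subseteq E$, the
components of $(V,S)$, isolated vertices included, partition $V$; we call this
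partition $\pi(S)$.  A forest $F$ has $n-|\pi(F)|$ edges.

\subsection{Gain graphs}

We follow the terminology of \cite{SOA}.  In an \emph{integral gain graph}
$\Phi$, every oriented edge carries an integer, its \emph{gain}, which changes
sign when the orientation is reversed.  We write $ge_{ij}$ for an edge that has
gain $g$ when directed from $v_i$ to $v_j$.  The gain $\phi(P)$ of a walk $P$
is the sum of the gains along it.  A \emph{zero loop} is a loop of gain $0$.

An edge set $S$ is \emph{balanced} if all its circles have gain $0$.  It is
\emph{closed} if it contains every edge $ge_{ij}$ of $\Phi$ for which it
contains a path of gain $g$ from $v_i$ to $v_j$.  The closed, balanced sets,
ordered by inclusion, form the poset $\Latb\Phi$.  For a balanced set $S$ and a
block $W\in\pi(S)$, the \emph{height} $h_S(W)$ is the largest gain of a path in
$S$ with vertices in $W$.  Paths of length $0$ show that $h_S(W)\geq0$.

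Let $\delta(A):=1$ if $A=\eset$ and $\delta(A):=0$ otherwise.  The values
$\mu(\eset,B)$ of the \emph{M\"obius function} of $\Latb\Phi$ are defined by
the equations
\begin{equation}\label{E:mu}
\sum_{B\in\Latb\Phi:\ B\subseteq A}\mu(\eset,B)=\delta(A)
\qquad\text{for all } A\in\Latb\Phi,
\end{equation}
which have a unique solution, by induction on $|A|$.  (If $\Phi$ has a zero
loop, then $\eset$ is not closed and the solution is identically $0$, as is the
usual convention.)

\subsection{Colorations}

A \emph{coloration} is a point $x\in\bbZ^n$, the color of $v_i$ being $x_i$.
Its set of \emph{improper edges} is
$$
I(x):=\{ge_{ij}\in E : x_j=x_i+g\},
$$
and $x$ is \emph{proper} if $I(x)=\eset$.  The \emph{integral chromatic
function} $\chiZ_\Phi(m)$ is the number of proper colorations in $[m]^n$.

Adding the equations along a walk, we see that
\begin{equation}\label{E:walk}
\phi(P)=x_j-x_i \quad\text{for every walk $P$ in $I(x)$ from $v_i$ to $v_j$.}
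\end{equation}
Applied to circles, this says that $I(x)$ is balanced; applied to paths, that
it is closed.  Hence $I(x)\in\Latb\Phi$.

\section{Integral coloring}\label{coloring}

Here is the theorem of Forge and Zaslavsky.  Part (a) is
\cite[Theorem 3.1]{SOA}, and part (b) is the rule of signs behind
\cite[Corollary 3.2]{SOA}.

\begin{thm}\label{T:main}
Let $\Phi$ be an integral gain graph of order $n$.
\begin{enumerate}
\item[(a)] For every $m\in\bbZ$,
\begin{equation}\label{E:main}
\chiZ_\Phi(m)=\sum_{B\in\Latb\Phi}\mu(\eset,B)
\prod_{W\in\pi(B)}\big(m-h_B(W)\big)^+ .
\end{equation}
\item[(b)] If $\Phi$ has no zero loop, then
$(-1)^{n-|\pi(B)|}\mu(\eset,B)>0$ for every $B\in\Latb\Phi$.
\end{enumerate}
\end{thm}

Before proving it, we read off the piecewise polynomial form of $\chiZ_\Phi$.
Let $p_B(\lambda):=\prod_{W\in\pi(B)}(\lambda-h_B(W))$.  This polynomial has
degree $d_B:=|\pi(B)|$ and nonnegative integral roots, the largest of which we
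call $r_B$.  In particular, $p_B(m)\geq0$ when $m\geq r_B$.

\begin{cor}\label{C:form}
If $\Phi$ has no zero loop, then for $m\geq0$,
$$
\chiZ_\Phi(m)=m^n+\sum_{B\neq\eset:\ r_B\leq m}
(-1)^{n-d_B}\,|\mu(\eset,B)|\,p_B(m),
$$
where $B$ ranges over $\Latb\Phi$, and in each term of the sum $d_B<n$ and
$|\mu(\eset,B)|$ is a positive integer.  The last threshold, $\max_B r_B$, is
the largest gain of a path in $\Phi$.
\end{cor}

\begin{proof}
The product in \eqref{E:main} is $p_B(m)$ if $m\geq r_B$ and is $0$ otherwise.
The empty set contributes $m^n$.  Any other $B$ contains an edge, which cannot
be a loop, so $d_B<n$.  The signs are given by Theorem \ref{T:main}(b).
Finally, each $r_B$ is the gain of a path, and each path lies in some $I(x)$,
since we can color along it by adding its gains.
\end{proof}

The formula rests on one count.

\begin{lem}\label{L:slide}
Let $S$ be a balanced edge set.  There is a coloration $x$ with
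$S\subseteq I(x)$, and all such colorations are obtained from it by adding an
arbitrary integer constant on each block of $\pi(S)$.  The number that lie in
$[m]^n$ is $\prod_{W\in\pi(S)}(m-h_S(W))^+$.
\end{lem}

\begin{proof}
Take a maximal forest $F\subseteq S$, so that $\pi(F)=\pi(S)$.  To make all
edges of $F$ improper, we may color one vertex of each tree at will, and the
other colors are then forced.  Any remaining edge $ge_{ij}$ of $S$ forms a
circle with the path in $F$ from $v_i$ to $v_j$.  By balance that path has gain
$g$, so the edge is improper by \eqref{E:walk}.  This proves the first
statement.

By \eqref{E:walk}, the greatest color on a block $W$ exceeds the least by
$h_S(W)$.  Hence the colors on $W$ lie in $[m]$ exactly when the least of them
lies in $[m-h_S(W)]$, and it is chosen independently for each $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}{\rm(a)}]
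Put $A=I(x)$ in \eqref{E:mu} and sum over $x\in[m]^n$:
\begin{equation}\label{E:sum}
\chiZ_\Phi(m)=\sum_{x\in[m]^n}\delta(I(x))
=\sum_{B\in\Latb\Phi}\mu(\eset,B)\,\#\{x\in[m]^n : B\subseteq I(x)\}.
\end{equation}
Lemma \ref{L:slide} evaluates each term.
\end{proof}

For the signs, we solve \eqref{E:mu} with forests.

\begin{lem}\label{L:forest}
There is a set $\cF$ of forests such that
\begin{equation}\label{E:forest}
\sum_{F\in\cF:\ F\subseteq A}(-1)^{|F|}=\delta(A)
\qquad\text{for all } A\in\Latb\Phi.
\end{equation}
If $\Phi$ has no zero loop, $\cF$ can be chosen to contain any one prescribed
forest.
\end{lem}

\begin{proof}
For $S\subseteq E$, let $\zeta_S$ be the function on $\Latb\Phi$ whose value at
$A$ is $1$ if $S\subseteq A$ and $0$ otherwise.  Then
$\zeta_S\zeta_T=\zeta_{S\cup T}$ and $\delta=\prod_{e\in E}(1-\zeta_e)$.
Starting from $1=\zeta_\eset$, multiply in these factors one at a time, in any
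order.  If $F$ is a forest of edges already used and $e=ge_{ij}$ is the next
edge, then
\begin{equation}\label{E:rule}
\zeta_F(1-\zeta_e)=
\begin{cases}
\zeta_F-\zeta_{F\cup e} &\text{if $F$ has no path from $v_i$ to $v_j$,}\\
0 &\text{if it has such a path, of gain $g$,}\\
\zeta_F &\text{if it has such a path, of another gain.}
\end{cases}
\end{equation}
Indeed, in the second case every closed set that contains $F$ contains $e$, and
in the third no balanced set contains $F\cup e$.  In the first case $F\cup e$
is a new forest.  So each partial product is a sum of terms $(-1)^{|F|}\zeta_F$
for distinct forests $F$, and the full product gives \eqref{E:forest}.

To obtain a prescribed forest, take its edges last.  In the absence of zero
loops the term $\zeta_\eset$ is never annihilated, and from it the first case
of \eqref{E:rule} builds up the prescribed forest edge by edge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}{\rm(b)}]
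Given a forest $F$, choose $x$ with $F\subseteq I(x)$ by Lemma \ref{L:slide},
and let $\bar F$ consist of the edges of $I(x)$ that have both ends in one
block of $\pi(F)$.  Then $\pi(\bar F)=\pi(F)$, and $\bar F$ is closed and
balanced because $I(x)$ is.  By \eqref{E:walk}, the ends of each edge of
$\bar F$ are joined in $F$ by a path of the same gain.  Hence a closed set
contains $F$ if and only if it contains $\bar F$.

It follows that, when the terms of \eqref{E:forest} are grouped according to
$\bar F$, the sums of the groups satisfy \eqref{E:mu}.  By uniqueness,
whichever $\cF$ we use,
$$
\mu(\eset,B)=\sum_{F\in\cF:\ \bar F=B}(-1)^{|F|}
=(-1)^{n-|\pi(B)|}\,\#\{F\in\cF : \bar F=B\}.
$$
To see that the last count is positive, choose $\cF$ to contain a maximal
forest $F$ of $B$.  Then $\bar F\subseteq B$ because $B$ is closed, and
$B\subseteq\bar F$ because every edge of $B\setminus F$ forms a circle of gain
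$0$ with a path in $F$.
\end{proof}

The two lemmas also give the piecewise polynomial form without any mention of
the M\"obius function.  Using \eqref{E:forest} in place of \eqref{E:mu} in the
summation \eqref{E:sum}, we get
\begin{equation}\label{E:forestsum}
\chiZ_\Phi(m)=\sum_{F\in\cF}(-1)^{|F|}\prod_{W\in\pi(F)}\big(m-h_F(W)\big)^+ ,
\end{equation}
in which every term of degree $d$ visibly has sign $(-1)^{n-d}$.

\section{The geometric statement}\label{geom}

An integral affinographic arrangement $\cA$ in $\bbR^n$ determines a loopless
gain graph $\Phi(\cA)$, with an edge $ge_{ij}$ for each hyperplane $x_j=x_i+g$.
An integral point avoids the hyperplanes precisely when it is a proper
coloration.  Thus we have \cite[Theorem 4.1]{SOA}.

\begin{thm}\label{T:points}
For every integer $m\geq0$, the number of points of $[m]^n$ that lie on no
hyperplane of $\cA$ is given by Theorem \ref{T:main} and Corollary \ref{C:form}
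with $\Phi=\Phi(\cA)$.
\end{thm}

The weighted cones of \cite[Theorem 4.2]{SOA} need no further argument.  The
cone of $B$ is the part of $\bbR_{>0}^n$ in which all the equations of $B$
hold, and its weight is $\mu(\eset,B)$.  A positive integral point $x$ lies in
that cone just when $B\subseteq I(x)$.  By \eqref{E:mu}, its total weight is
$1$ if it is proper and $0$ if it is not.

\section{Coloring from intervals}\label{interval}

The summation \eqref{E:sum} is valid over any finite set of colorations, so we
may give each vertex its own interval of colors.  For $B\in\Latb\Phi$, let
$\eta_B(v_j)$ be the largest gain of a path in $B$ that starts at $v_j$.

\begin{thm}\label{T:interval}
Let $l_j$ and $m_j$ be integers for $j\in[n]$.  The number of proper
colorations of $\Phi$ that satisfy $l_j<x_j\leq m_j$ for all $j$ is
$$
\sum_{B\in\Latb\Phi}\mu(\eset,B)\prod_{W\in\pi(B)}
\Big(\min_{v_j\in W}\big(m_j+\eta_B(v_j)\big)
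-\max_{v_j\in W}\big(l_j+\eta_B(v_j)\big)\Big)^+ .
$$
\end{thm}

\begin{proof}
By Lemma \ref{L:slide}, a coloration with $B\subseteq I(x)$ is specified by
freely choosing its greatest color $t$ on each block $W$.  By \eqref{E:walk},
$x_j=t-\eta_B(v_j)$ for $v_j\in W$.  The bounds therefore require
$l_j+\eta_B(v_j)<t\leq m_j+\eta_B(v_j)$ for all $v_j\in W$, and the displayed
factor counts these values of $t$.  Now sum as in \eqref{E:sum}.
\end{proof}

When all $m_j=m$, the minimum equals $m$, since $\eta_B$ vanishes at a vertex
of greatest color.  That is the formula for rooted gain graphs
\cite[Theorem 3.3]{SOA}, whose root edges serve to impose the bounds $x_j>l_j$.
If in addition all gains are $0$, then $\eta_B=0$ and we have the interval
coloring formula \cite[Corollary 5.1]{SOA}.  Unequal upper bounds give the
count in a rectangular box, treated in \cite{HPT}.

\section{An example}\label{example}

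The Linial arrangement in $\bbR^3$ has the edges $a=1e_{12}$, $b=1e_{23}$, and
$c=1e_{13}$.  Adjoin $d=2e_{13}$ and apply \eqref{E:rule} in alphabetical
order.  After $a$ and $b$ the forests are $\eset$, $a$, $b$, $ab$.  The edge
$c$ splits the first three and leaves $ab$ unchanged, so now we have
$$
\eset,\quad a,\ b,\ c,\quad ab,\ ac,\ bc .
$$
The edge $d$ splits $\eset$, $a$, and $b$, leaves $c$, $ac$, and $bc$
unchanged, and annihilates $ab$, which is a path of gain $2$ from $v_1$ to
$v_3$.  Thus
$$
\cF=\{\eset,\ a,\ b,\ c,\ d,\ ac,\ bc,\ ad,\ bd\},
$$
and \eqref{E:forestsum} gives, for $m\geq0$,
$$
\chiZ_\Phi(m)=m^3-3m(m-1)^+-m(m-2)^+ +2(m-1)^+ +2(m-2)^+ .
$$
The last term comes from $ad$ and $bd$.  Both have $\bar F=\{a,b,d\}$, so the
M\"obius coefficient of that set is $2$.

\end{document}
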